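\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Specm}{Specm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\title[An elementary proof of the quasi-lisse MLDE]{An elementary proof of the modular linear differential equations for quasi-lisse vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B69, 17B63, 11F22}
\keywords{Vertex algebras, Associated varieties, Poisson traces, Modular linear differential equations}

\begin{document}

\begin{abstract}
Arakawa and Kawasetsu proved that the normalized characters of ordinary modules over a quasi-lisse vertex operator algebra satisfy a modular linear differential equation. Their proof rests on a finiteness theorem of Etingof and Schedler, which comes from the theory of holonomic $D$-modules. We give a short proof in which Sard's theorem and the Leibniz rule take the place of that theory. It applies to the one-point functions of all homogeneous vectors, primary or not.
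\end{abstract}

\maketitle

\section{Introduction}

A vertex algebra $V$ is {\em quasi-lisse} when its associated variety $X_V=\Specm R_V$ is a finite union of symplectic leaves. Arakawa and Kawasetsu \cite{AK} introduced this weakening of the lisse condition, which holds for instance for the admissible affine vertex algebras. Their main theorem \cite[Theorems 5.1 and 5.7]{AK} says that the characters of the ordinary modules over a quasi-lisse vertex operator algebra converge and satisfy a {\em modular linear differential equation} (MLDE), and that the same is true of the one-point functions of a primary vector.

The proof in \cite{AK} follows the method developed for the lisse case in \cite{Z,DLM}. What allows the method to go through is the theorem of Etingof and Schedler \cite{ES} that $R/\{R,R\}$ is finite-dimensional for a finitely generated Poisson algebra $R$ with finitely many symplectic leaves. That theorem is proved by attaching a $D$-module to the possibly singular variety $\Specm R$, showing that it is holonomic, and using the preservation of holonomicity under direct images. The results of \cite{AK} have since been extended to superalgebras and twisted modules \cite{Li} and to charged conformal blocks \cite{AvEL}, and have been recast in terms of coinvariants on the Weierstrass family \cite{SYZ}. We know of no earlier proof of the theorem that avoids \cite{ES}.

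In this paper we give such a proof. The algebra $R=R_V$ is graded, and this lets us work with a single function. By Sard's theorem, there is a homogeneous $f\in R$ such that every element of large degree is a sum of products $h\{f,g\}$. The Leibniz rule
\begin{equation}\label{eq:leibniz}
\{f^{k+1}h,g\}=(k+1)f^k\,h\{f,g\}+f^{k+1}\{h,g\}
\end{equation}
then shows that $R/\{R,R\}$ vanishes in large degrees, because a matrix has only finitely many eigenvalues. The passage from this vanishing to the MLDE is also shorter than in \cite{AK}. We apply the Noetherian property to the Serre derivatives of a one-point function, instead of to the vectors $L[-2]^ia$. This removes the Virasoro induction of \cite[Lemma 5.5]{AK}, and with it the assumption that $a$ is primary.

Several ideas are borrowed. Proposition \ref{Pro:finite} is a graded case of the theorem of \cite{ES}. Only its proof is claimed to be new, and we do not recover the ungraded case. Ideals of finite codimension attached to a generic covector are used in \cite[\S7]{BEG} and \cite[\S3]{ES}. For quotients of a symplectic vector space by a finite group, the degrees of Poisson traces are bounded by the eigenvalues of a matrix in \cite[\S4]{EGPRS}. Our use of \eqref{eq:leibniz} is modelled on the reduction of pole order in \cite{Gri} and on the treatment of isolated singularities in \cite{Bri}. Graded modules over the ring of modular forms that carry a Serre derivation are a familiar tool (cf.~\cite{Mas}), and appear for quasi-lisse vertex algebras in \cite{SYZ}. Finally, Lemma \ref{Lem:Zhu} is due to Zhu \cite{Z}; we include its proof for completeness.

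\section{Quasi-lisse vertex algebras}

Throughout, $V=\bigoplus_{n\in\Z}V_n$ is a vertex operator algebra over $\C$, with vacuum $\vac$, conformal vector $\omega$ and central charge $c$. Thus $\dim V_n<\infty$ for all $n$, and $V_n=0$ for $n\ll0$. We assume neither that $V$ is simple nor that $V_0=\C\vac$.

Let $C_2(V)$ be the span of the vectors $u_{(-2)}v$. The operations $u_{(-1)}v$ and $u_{(0)}v$ make $R=R_V=V/C_2(V)$ a Poisson algebra \cite{Z}. It inherits a grading with finite-dimensional pieces, for which
\[
R_mR_n\subset R_{m+n},\qquad \{R_m,R_n\}\subset R_{m+n-1}.
\]
We write $\{R,R\}$ for the linear span of all brackets.

\begin{Def}[\cite{AK}]
We call $V$ {\em quasi-lisse} if $R$ is finitely generated and $X_V=\Specm R$ has finitely many symplectic leaves.
\end{Def}

About the leaves we need only what is contained in their construction (see \cite[\S3]{BG}). They partition $X_V$. Each leaf $L$ is an immersed, second countable complex manifold, and the tangent space $T_pL$ is spanned by the Hamiltonian vectors of the elements of $R$. In particular, for $f\in R$ and $p\in L$,
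\begin{equation}\label{eq:critical}
\{f,g\}(p)=0\ \text{ for all }g\in R\quad\Longrightarrow\quad d(f|_L)_p=0.
\end{equation}

The grading defines an action of $\C^*$ on $X_V$, with $g(t\cdot p)=t^ng(p)$ for $g\in R_n$.

\section{A generic Hamiltonian on the associated variety}

We use Sard's theorem in its parametric form \cite[Chapter 2, \S3]{GP}: if $L$ is a manifold, $S$ a finite-dimensional vector space, $F\colon L\times S\to\C$ a smooth submersion and $w\in\C$, then $w$ is a regular value of $F(\cdot,s)$ for almost every $s\in S$.

\begin{Lem}\label{Lem:generic}
Let $V$ be quasi-lisse. There are $d>0$ and $f\in R_d$ such that the ideal $J$ generated by $\{f,R\}$ contains $R_n$ for all large $n$.
\end{Lem}

\begin{proof}
Fix a finite set of homogeneous generators of $R$, and let $x_1,\dots,x_r$ be those of positive degree. Let $d>0$ be a common multiple of their degrees, and let $U\subset X_V$ be the open set where some $x_i$ is nonzero. A power of each $x_i$ lies in $R_d$, so for every leaf $L$ the map
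\[
(L\cap U)\times R_d\to\C,\qquad (p,f)\mapsto f(p),
\]
is a submersion. As there are finitely many leaves, Sard's theorem gives an $f\in R_d$ such that both $0$ and $1$ are regular values of $f|_{L\cap U}$ for every $L$.

The ideal $J$ is graded, so its zero set is $\C^*$-stable, as is $U$. If these two sets met, then after rescaling they would meet at a point $p$ with $f(p)\in\{0,1\}$. By \eqref{eq:critical}, this contradicts the choice of $f$. Hence every $x_i$ vanishes on the zero set of $J$, and so is nilpotent modulo $J$ by the Nullstellensatz. A monomial of large degree in the generators is divisible by a high power of some $x_i$, and therefore lies in $J$.
\end{proof}

\section{Finiteness of Poisson traces}

\begin{Pro}\label{Pro:finite}
Let $V$ be quasi-lisse. Then $R_n\subset\{R,R\}$ for all large $n$.
\end{Pro}

\begin{proof}
Take $f\in R_d$ as in Lemma \ref{Lem:generic}, and $N$ such that $R_m\subset J$ for $m\geq N$. For such $m$, write each vector $a$ of a basis of $R_m$ as $a=\sum_ih_i\{f,g_i\}$, where $g_i,h_i$ are homogeneous and every summand has degree $m$. Put $\delta(a)=\sum_i\{h_i,g_i\}$. This defines a linear map $\delta\colon R_m\to R_{m-d}$, and by \eqref{eq:leibniz},
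\begin{equation}\label{eq:parts}
(k+1)f^ka+f^{k+1}\delta(a)\in\{R,R\}\qquad(a\in R_m,\ m\geq N,\ k\geq0).
\end{equation}
We use this relation in two ways.

First, it gives $f^kR_m\subset f^{k+1}R_{m-d}+\{R,R\}$ whenever $m\geq N$. Given $n\geq N$, write $n=m+kd$ with $N\leq m<N+d$. Applying the inclusion $k$ times, we get
\[
R_n\subset f^kR_m+\{R,R\}.
\]

Second, $T_m(a)=f\delta(a)$ is an endomorphism of the finite-dimensional space $R_m$, independent of $k$, and \eqref{eq:parts} says that
\[
f^k\,(k+1+T_m)R_m\subset\{R,R\}.
\]
So $f^kR_m\subset\{R,R\}$ unless $-(k+1)$ is an eigenvalue of $T_m$. This exception occurs for only finitely many pairs $(m,k)$ with $N\leq m<N+d$, hence for only finitely many $n$.
\end{proof}

\begin{Rem}
To illustrate the argument, take the nilpotent cone of $\mathfrak{sl}_2$, that is, $R=\C[x,y,z]/(z^2+4xy)$ with $\{z,x\}=2x$, $\{z,y\}=-2y$ and $\{x,y\}=z$. We may choose $f=z$ and $N=2$. Each of $x^2,xz,yz,y^2$ is a multiple of its own bracket with $z$, so we let $\delta$ vanish on these. From $z^2=-2y\{z,x\}$ we get $\delta(z^2)=2z$. The eigenvalues of $T_2$ are $0$ and $2$, so $R_n\subset\{R,R\}$ for all $n\geq2$.
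\end{Rem}

\section{Modular linear differential equations}

Let $q=e^{2\pi i\tau}$ with $\tau$ in the upper half plane. For $k\geq1$ put
\[
G_{2k}=-\frac{B_{2k}}{(2k)!}E_{2k}=-\frac{B_{2k}}{(2k)!}+\frac{2}{(2k-1)!}\sum_{m\geq1}\frac{m^{2k-1}q^m}{1-q^m},
\]
where $B_{2k}$ is the Bernoulli number and $E_{2k}$ the normalized Eisenstein series. Let $A=\bigoplus_kA_k=\C[E_4,E_6]$ be the graded ring of holomorphic modular forms for $SL_2(\Z)$, so that $G_{2k}\in A_{2k}$ for $k\geq2$. The Serre derivation
\[
\vartheta_n=q\frac{d}{dq}-\frac{n}{12}E_2=q\frac{d}{dq}+nG_2
\]
maps $A_n$ to $A_{n+2}$. Write $\vartheta_n^j=\vartheta_{n+2j-2}\cdots\vartheta_{n+2}\vartheta_n$ and $\vartheta_n^0=1$. By an MLDE of weight $n$ we mean an equation
\begin{equation}\label{eq:mlde}
\vartheta_n^sF+\sum_{j=0}^{s-1}P_j\,\vartheta_n^jF=0,\qquad P_j\in A_{2s-2j}.
\end{equation}

Our goal is the following theorem, which we obtain in a stronger form as Theorem \ref{Th:general}.

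\begin{Th}[{\cite[Theorem 5.1]{AK}}]\label{Th:main}
If $V$ is quasi-lisse, then the series $\tr_Vq^{L_0-c/24}$ converges on the upper half plane to a solution of an MLDE of weight $0$.
\end{Th}

For $u\in V_n$ set
\[
Y[u,z]=e^{nz}\,Y(u,e^z-1)=\sum_{j\in\Z}u[j]z^{-j-1},
\]
and extend linearly in $u$. With these fields, the vacuum $\vac$ and the conformal vector $\tilde\omega=\omega-\frac{c}{24}\vac$, the space $V$ is a vertex operator algebra isomorphic to the original one (\cite[Theorem 4.2.1]{Z}, \cite[\S7.4]{Hua}). We write $L[j]=\tilde\omega[j+1]$, and $V_{[n]}$ for the $n$-eigenspace of $L[0]$.

A weak $V$-module $M$ is {\em ordinary} if it is the direct sum of finite-dimensional $L_0$-eigenspaces, and the eigenvalues in each coset of $\Z$ in $\C$ are bounded below. For $u\in V_n$ let $u_m=u_{(m+n-1)}$ be the mode that lowers $L_0$-eigenvalues on $M$ by $m$, and extend this notation linearly in $u$. The {\em one-point function} of $u$ is the formal series
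\[
\chi_M(u)=\tr_Mu_0\,q^{L_0-c/24}.
\]
The next lemma holds for any vertex operator algebra.

\begin{Lem}[{\cite[\S4.3]{Z}}]\label{Lem:Zhu}
For $M$ ordinary, $u\in V$ and $v\in V_{[n]}$,
\begin{align}
\chi_M(u[0]v)&=0,\label{eq:Z0}\\
\chi_M(u[-2]v)&=-\sum_{k\geq2}(2k-1)G_{2k}\,\chi_M(u[2k-2]v),\label{eq:Z2}\\
\vartheta_n\chi_M(v)&=\chi_M(L[-2]v)-\sum_{k\geq2}G_{2k}\,\chi_M(L[2k-2]v).\label{eq:Zvir}
\end{align}
\end{Lem}

\begin{proof}
For $u\in V_l$, the Borcherds identity gives
\begin{align*}
[u_m,v_{-m}]&=\bigl(\Res_x(1+x)^{m+l-1}Y(u,x)v\bigr)_0,\\
u_0v_0+\sum_{m\geq1}(u_{-m}v_m+v_{-m}u_m)&=\bigl(\Res_xx^{-1}(1+x)^{l}Y(u,x)v\bigr)_0.
\end{align*}
After the substitution $x=e^z-1$ these become, for every $u\in V$,
\begin{align}
[u_m,v_{-m}]&=\sum_{j\geq0}\frac{m^j}{j!}(u[j]v)_0,\label{eq:comm}\\
u_0v_0+\sum_{m\geq1}(u_{-m}v_m+v_{-m}u_m)&=\Bigl(\Res_z\frac{e^z}{e^z-1}Y[u,z]v\Bigr)_0.\label{eq:normal}
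\end{align}
Write $\langle B\rangle=\tr_MBq^{L_0-c/24}$ and $C_m=\langle[u_m,v_{-m}]\rangle$. Cyclicity of the trace gives $\langle v_{-m}u_m\rangle=q^m\langle u_mv_{-m}\rangle$ for all $m\in\Z$. For $m=0$, this and \eqref{eq:comm} prove \eqref{eq:Z0}. For $m\geq1$ they give
\begin{align*}
\langle u_{-m}v_m+v_{-m}u_m\rangle&=\frac{q^m}{1-q^m}(C_m-C_{-m})\\
&=\frac{2q^m}{1-q^m}\sum_{k\geq1}\frac{m^{2k-1}}{(2k-1)!}\chi_M(u[2k-1]v).
\end{align*}
Now take the trace of \eqref{eq:normal}. Since
$e^z/(e^z-1)=z^{-1}+\frac12+\sum_{k\geq1}\frac{B_{2k}}{(2k)!}z^{2k-1}$, we obtain
\[
\chi_M(u[-1]v)=\langle u_0v_0\rangle+\sum_{k\geq1}G_{2k}\,\chi_M(u[2k-1]v).
\]
As $\tilde\omega_0=L_0-c/24$, the case $u=\tilde\omega$ is \eqref{eq:Zvir}. Replacing $u$ by $L[-1]u$ gives \eqref{eq:Z2}: indeed $(L[-1]u)[j]=-j\,u[j-1]$, the zero mode $(L[-1]u)_0=[\tilde\omega_0,u_0]$ vanishes, and the term $k=1$ drops out by \eqref{eq:Z0}.
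\end{proof}

To treat all ordinary modules at once, regard $\chi(v)\colon M\mapsto\chi_M(v)$ as a series-valued function of $M$. Set
\[
\mathcal{T}_n=\sum_{k\geq0}A_k\,\chi(V_{[n-k]}).
\]
These spaces are finite-dimensional and vanish for $n\ll0$. Their external direct sum $\mathcal{T}=\bigoplus_n\mathcal{T}_n$ is a graded $A$-module.

\begin{Lem}\label{Lem:fg}
If $V$ is quasi-lisse, then $\mathcal{T}$ is finitely generated over $A$, and $\vartheta_n\mathcal{T}_n\subset\mathcal{T}_{n+2}$ for all $n$.
\end{Lem}

\begin{proof}
Apply Proposition \ref{Pro:finite} to $(V,Y[\cdot,z])$. For large $n$, it shows that $V_{[n]}$ is spanned by vectors $u[0]v$ and $u[-2]v$ of weight $n$, with $u$ and $v$ homogeneous for $L[0]$. By \eqref{eq:Z0} and \eqref{eq:Z2}, we then have $\mathcal{T}_n=\sum_{k>0}A_k\mathcal{T}_{n-k}$. So finitely many of the $\mathcal{T}_n$ generate $\mathcal{T}$. The second assertion follows from \eqref{eq:Zvir} and the rule $\vartheta_{k+n}(PF)=(\vartheta_kP)F+P\,\vartheta_nF$.
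\end{proof}

\begin{Th}[{cf.~\cite[Theorem 5.7]{AK}}]\label{Th:general}
Let $V$ be quasi-lisse and $a\in V_{[\Delta]}$. There is one MLDE of weight $\Delta$ that is satisfied by $\chi_M(a)$ for every ordinary module $M$. Each $\chi_M(a)$ is a finite sum of terms $q^hF(q)$, where $F$ is a power series converging absolutely and uniformly on compact subsets of $|q|<1$. One term suffices if the $L_0$-eigenvalues of $M$ lie in one coset of $\Z$, as they do when $M$ is indecomposable.
\end{Th}

\begin{proof}
By Lemma \ref{Lem:fg}, the elements $\vartheta_\Delta^j\chi(a)\in\mathcal{T}_{\Delta+2j}$, $j\geq0$, lie in a Noetherian $A$-module. Hence, for some $s\geq1$, the element $\vartheta_\Delta^s\chi(a)$ is an $A$-linear combination of the preceding ones. The component of degree $\Delta+2s$ of this relation is an equation of the form \eqref{eq:mlde}, and every formal series $\chi_M(a)$ satisfies it.

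In terms of $\theta=q\,d/dq$, the operator in this equation has the form $\theta^s+\sum_{j<s}b_j(q)\theta^j$, with $b_j$ holomorphic on $|q|<1$. By the classical theory of regular singular points \cite[Chapter 4]{CL}, if such an operator annihilates a formal series $q^h\sum_{n\geq0}c_nq^n$ with $c_0\neq0$, then $h$ is a root of $t^s+\sum_{j<s}b_j(0)t^j$, and $\sum_nc_nq^n$ converges on $|q|<1$. Split $\chi_M(a)$ according to the cosets of its exponents modulo $\Z$. The operator annihilates each part separately, so at most $s$ parts are nonzero, and each of them converges.
\end{proof}

The case $a=\vac$, $M=V$ is Theorem \ref{Th:main}.

\end{document}
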